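\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Law}{\operatorname{Law}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exit and explosion times of nonlinear SPDEs]{On the density of exit and explosion times of nonlinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system of stochastic heat equations
\[
\partial_t u=\partial_x^2u+b(u)+\sigma(u)\dot W
\]
on an interval or a circle, driven by space-time white noise. We show that the explosion time, the first passage time above a level and, more generally, the exit time from an arbitrary open set of profiles have infinitely differentiable densities, of Gevrey order $6$. Apart from the Markov property, our hypotheses concern only a neighborhood of the range of the initial datum. There $b$ is bounded and measurable, and $\sigma$ is Lipschitz and invertible. Neither reversibility nor regularity of the set is required. On the circle, the time and the place of exit have a smooth joint density. We also show that the law of the killed solution is a smooth function of time in total variation. The same method gives a smooth density for the blow-up time, on the event that it is finite, of the three-dimensional Navier--Stokes equations with nondegenerate additive noise.
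\end{abstract}

\keywords{Stochastic heat equation, explosion time, first passage time, smooth density, stochastic Navier--Stokes equations}
\subjclass[2020]{Primary 60H15; Secondary 60J35, 35B44, 35Q30}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the law of the time at which the solution of a stochastic partial differential equation (SPDE) explodes, reaches a given level, or leaves a given set. Our main example is the system
\begin{equation}\label{she}
\partial_tu(t,x)=\partial_x^2u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\qquad t>0,\ x\in[0,1].
\end{equation}
Here $u$ takes values in $\RR^d$, $\sigma$ takes values in the $d\times d$ matrices, and $\dot W$ consists of $d$ independent space-time white noises. We allow three boundary conditions, each with a state space $E$ carrying the supremum norm $\|\cdot\|$.
\begin{enumerate}[label=(\roman*)]
\item\label{per} Periodic conditions. We identify $[0,1]$ with $\TT=\RR/\ZZ$ and set $E=C(\TT;\RR^d)$.
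\item\label{neu} Neumann conditions, with $E=C([0,1];\RR^d)$.
\item\label{dir} Dirichlet conditions, with $E=\{v\in C([0,1];\RR^d):v(0)=v(1)=0\}$.
\end{enumerate}
Let $G_t(x,y)$ be the corresponding heat kernel and $S_t$ its semigroup. Following \cite{Walsh}, we read \eqref{she} with initial datum $v$ as
\[
\begin{split}
u(t,x)=S_tv(x)&+\int_0^t\!\!\int_0^1G_{t-s}(x,y)b(u(s,y))\,dy\,ds\\
&+\int_0^t\!\!\int_0^1G_{t-s}(x,y)\sigma(u(s,y))\,W(dy,ds).
\end{split}
\]

For a smooth elliptic diffusion in finite dimensions, exit times have smooth densities because the survival probability solves a parabolic equation. We prove that the same conclusion holds for \eqref{she}, although the corresponding equation has infinitely many variables and the coefficients need not be differentiable.

\subsection{Main results and assumptions}\label{sec:main}

We fix an initial datum $u_0\in E$ and write $B_r$ for the open ball in $E$ of radius $r$ around $u_0$.

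\begin{assumption}\label{ass:coef}
There is $r_0>0$ such that the following hold on the closed $r_0$-neighborhood of $u_0([0,1])$ in $\RR^d$:
\begin{enumerate}
\item $b$ is bounded and Borel measurable;
\item $\sigma$ is Lipschitz continuous, and invertible at every point.
\end{enumerate}
\end{assumption}

Let $\pi_x$ be the nearest point projection of $\RR^d$ onto the closed ball of radius $r_0$ around $u_0(x)$. Put $\bar b(x,z)=b(\pi_xz)$ and $\bar\sigma(x,z)=\sigma(\pi_xz)$. Then $\bar b$, $\bar\sigma$ and $\bar\sigma^{-1}$ are bounded, and $\bar\sigma$ is Lipschitz in $z$, uniformly in $x$. The truncated equation
\begin{equation}\label{trunc}
\partial_tX=\partial_x^2X+\bar b(x,X)+\bar\sigma(x,X)\dot W,\qquad X_0=v\in E,
\end{equation}
has a continuous weak solution, which is unique in law. For $\bar b=0$ this is the Lipschitz theory of \cite{Walsh}, and Girsanov's theorem gives the general case.

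Away from $u_0$ we need only the Markov property. Let $\Omega$ be the set of paths $u$ that are continuous with values in $E$ on an interval $[0,\zeta)$ and equal a cemetery point $\dagger$ from time $\zeta$ on. Let $\vartheta_tu=u(t+\cdot)$. A \emph{Markov family} is a measurable family of laws $\PP_v$ on $\Omega$, for $v\in E\cup\{\dagger\}$, such that $\PP_v(u(0)=v)=1$ and the time-homogeneous Markov property holds at deterministic times. We write $\PP=\PP_{u_0}$. For an open set $O\subset E$ we put
\[
T_O=\inf\{t\ge0:u(t)\notin O\},\qquad \mu^O_t=\PP\big(u(t)\in\cdot\,,\ T_O>t\big).
\]

\begin{assumption}\label{ass:markov}
$(\PP_v)$ is a Markov family. For each $v\in B_{r_0}$, the path stopped on leaving $B_{r_0}$ has the same law under $\PP_v$ as the solution of \eqref{trunc} stopped in the same way.
\end{assumption}

If $b$ and $\sigma$ are locally Lipschitz on $\RR^d$, with arbitrary growth, then the maximal solutions of \eqref{she} satisfy Assumption~\ref{ass:markov}, and $\zeta$ is the explosion time. The assumption also permits reflection, absorption, or a vanishing and non-Lipschitz noise coefficient away from the range of $u_0$. Profiles that are not allowed as initial data can be made absorbing.

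A measurable map $\tau:\Omega\to[0,\infty]$ is an \emph{admissible time} if there is an open set $O\ni u_0$ such that, for every $t\ge0$,
\begin{equation}\label{adm}
\tau=t+\tau\circ\vartheta_t\qquad\text{on }\{T_O>t\}.
\end{equation}
The following times are admissible:
\begin{itemize}
\item the exit time $T_O$ from any open set $O\ni u_0$, and in particular $\zeta=T_E$;
\item for $d=1$, the first time at which $\max_xu(t,x)\ge a$, where $a>\max u_0$;
\item the first time at which the curve $u(t,\cdot)$ meets a closed subset of $\RR^d$ disjoint from $u_0([0,1])$;
\item the first time at which $u(t)$ equals a given profile other than $u_0$, such as an extinction or fixation time.
\end{itemize}

\begin{theorem}\label{thm:time}
Suppose that Assumptions~\ref{ass:coef} and~\ref{ass:markov} hold, with any of the boundary conditions \ref{per}--\ref{dir}.
\begin{enumerate}[label=(\alph*)]
\item For every admissible time $\tau$ there are $C,c>0$ such that
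\[
\big|\E[e^{\ii\omega\tau};\tau<\infty]\big|\le C\exp(-c|\omega|^{1/6}),\qquad\omega\in\RR.
\]
The measure $\PP(\tau\in\cdot\,,\ \tau<\infty)$ has a density $p\in C^\infty(\RR)$, and
\[
\sup_{\RR}|p^{(j)}|\le C^{j+1}(j!)^6\quad(j\ge0),\qquad p(t)\le Ce^{-c/\sqrt t}\quad(t>0).
\]
\item For every open set $O\ni u_0$, the map $t\mapsto\mu_t^O$ is infinitely differentiable on $(0,\infty)$ in the total variation norm.
\end{enumerate}
\end{theorem}

On the circle we can also record where the event takes place. For $\ell\in\TT$ let $\theta_\ell v=v(\cdot-\ell)$ and $\theta_\ell\dagger=\dagger$. A Markov family is \emph{covariant} if $\theta_\ell$ maps $\PP_v$ to $\PP_{\theta_\ell v}$ for all $v$ and $\ell$. The maximal solutions above have this property.

Let $\tau$ be admissible and let $\Xi$ be a measurable map from $\Omega$ to the probability measures on $\TT$. We call $(\tau,\Xi)$ an \emph{admissible pair} if
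\begin{itemize}
\item $\Xi=\Xi\circ\vartheta_t$ on the event in \eqref{adm};
\item $\tau\circ\theta_\ell=\tau$, and $\Xi\circ\theta_\ell$ is the rotation of $\Xi$ by $\ell$, for all $\ell\in\TT$.
\end{itemize}
For example, let $\tau$ be a first passage or explosion time, and consider the closed set of contact or blow-up points. Take for $\Xi$ the law of the first point of this set that is met when moving counterclockwise from a uniform point. If the set is empty or $\tau=\infty$, let $\Xi$ be uniform. When the set is a single point, $\Xi$ is the Dirac mass there.

\begin{theorem}\label{thm:place}
Suppose that Assumptions~\ref{ass:coef} and~\ref{ass:markov} hold with periodic conditions, and that the family is covariant.
\begin{enumerate}[label=(\alph*)]
\item For every admissible pair, the measure $\E[\delta_\tau\otimes\Xi;\tau<\infty]$ has a density $p\in C^\infty(\RR\times\TT)$, and
\[
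\sup_{\RR\times\TT}|\partial_t^i\partial_x^jp|\le C^{i+j+1}(i!)^6(j!)^3,\qquad i,j\ge0.
\]
\item For every rotation invariant open set $O\ni u_0$, the image of $\mu_t^O$ under $\theta_x$ is an infinitely differentiable function of $(t,x)\in(0,\infty)\times\TT$ in total variation. In particular, so is $\PP(u(t,x)\in\cdot\,,\ t<\zeta)$.
\end{enumerate}
\end{theorem}

Our last result concerns the Navier--Stokes equations on $\TT^3$. Let $H^m$ be the Sobolev space of divergence-free, mean-zero vector fields, and let $\mathrm P$ be the Leray projection. Fix $\nu>0$, and let $(e_j)$ be an orthonormal basis of $H^0$ with $-\nu\Delta e_j=a_je_j$. Given independent Brownian motions $\beta_j$, consider
\begin{equation}\label{ns}
du=\big(\nu\Delta u-\mathrm P\operatorname{div}(u\otimes u)+f\big)\,dt+\sum_jq_je_j\,d\beta_j.
\end{equation}

\begin{assumption}\label{ass:ns}
For some $m\ge2$ we have $u_0\in H^m$, $f\in H^{m-1}$ and $\sum_ja_j^mq_j^2<\infty$. Moreover, $q_j\ge c\,a_j^{-\rho}$ for some $c,\rho>0$ and all $j$.
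\end{assumption}

The maximal mild solutions of \eqref{ns} form a Markov family on $E=H^m$, and admissible times are defined as before.

\begin{theorem}\label{thm:ns}
Under Assumption~\ref{ass:ns}, let $\tau$ be any admissible time for \eqref{ns}, for instance the blow-up time of the $H^m$ norm. Then $\PP(\tau\in\cdot\,,\ \tau<\infty)$ has a density $p\in C^\infty(\RR)$, and $\sup_\RR|p^{(j)}|\le C^{j+1}(j!)^{6+12\rho}$ for all $j\ge0$.
\end{theorem}

\begin{remark}
Some nondegeneracy is necessary. With $d=2$, Neumann conditions, $u_0=0$, $b=(0,1)$ and $\sigma=\operatorname{diag}(1,0)$, the second component reaches the level $1$ exactly at time $1$. Assumption~\ref{ass:coef} excludes Dirichlet conditions when $\sigma(0)$ is singular, and we do not treat equations on the whole line. The theorems do not decide whether $\tau$ can be finite, and we do not claim that the Gevrey orders are optimal.
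\end{remark}

\subsection{Literature review and proof technique}

In finite dimensions, smooth first passage densities for one-dimensional diffusions were obtained by Pauwels \cite{Pauwels}. The law of the explosion time of such diffusions was studied by Karatzas and Ruf \cite{KR}, and exit distributions of degenerate diffusions by Ben Arous, Kusuoka and Stroock \cite{BKS}.

For SPDEs, most work asks whether the random time is finite, or how large it is. Mueller \cite{Mueller} proved that explosion is possible for $\sigma(u)=u^\gamma$ with $\gamma>3/2$. Explosion caused by the drift is studied in \cite{BG,DKZ}. In the setting of Fern\'andez Bonder and Groisman \cite{BG} it is almost sure, so Theorem~\ref{thm:time} yields a smooth probability density. Hitting probabilities for systems are estimated in \cite{MT,DKN}, and metastable transitions at small noise in \cite{FJ,BeG}. For the linear equation, Dalang and Pu \cite{DP} studied the density of the supremum, which concerns the dependence of a passage probability on the level rather than on time.

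Less is known about regularity in time. For a reversible equation, the spectral theorem gives an analytic survival probability when the initial law has a square-integrable density with respect to the reversible measure. Killed Ornstein--Uhlenbeck semigroups in Hilbert spaces are studied in \cite{DGZ,Tal}. For globally nondegenerate equations, bare absolute continuity of exit times can be extracted from the strong Feller property, and we claim no novelty for it. To our knowledge, it was open whether the explosion time or the first passage time of \eqref{she} with a general multiplicative noise has even a locally bounded density.

The closest quantitative results that we know concern marginal laws. For smooth, uniformly elliptic coefficients, Morien \cite{Morien} proved that the density of $u(t,x)$ is H\"older continuous of order $1/2$ in $t$ and of every order below $1$ in $x$. Romito \cite{Romito} proved H\"older continuity in time for the densities of finite-dimensional projections of solutions of \eqref{ns}. For \eqref{she}, part (b) of Theorems~\ref{thm:time} and~\ref{thm:place} gives derivatives of all orders, in total variation, for the law of the whole profile.

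Our proof does not differentiate $\tau$, which may be a discontinuous functional of the noise. It uses only a short initial time interval. The laws of the solution at times $2s$ and $2s+h$ overlap substantially when $h$ is at most a small multiple of $s^2$. This follows from H\"older continuity of the paths and a quantitative strong Feller estimate. The transition kernels commute, so
\[
P_{2ks}(I-P_h)^k=(P_{2s}-P_{2s+h})^k,
\]
and the overlap can be used $k$ times, as long as the solution stays near $u_0$. The number $k$ can be as large as a power of $1/h$. With $h=\pi/|\omega|$ we obtain stretched exponential decay of the characteristic function. Rotations also commute with the kernels and are handled in the same way.

Distributing a difference operator along a semigroup is a classical idea. It underlies the regularity criteria of Pazy \cite{Pazy} and Kato \cite{Kato} and the zero--two law of Ornstein and Sucheston \cite{OS}. It is also related to the iteration of H\"older estimates for translation invariant equations \cite[Section~5.3]{CC}. The strong Feller estimate for the heat equation is due to Peszat and Zabczyk \cite{PZ}, and versions for truncated Navier--Stokes equations appear in \cite{FR}. We give one proof for both. It combines the feedback couplings of Hairer \cite{Hairer} and Mattingly \cite{Mattingly} with a gain that diverges in finite time, as in Wang \cite{Wang}.

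\subsection{Notation}

The letters $C,c$ stand for positive constants that may depend on the equation, on $u_0$ and on the radius $r$ chosen below. For a signed measure $\mu$, we write $|\mu|$ for its variation and $\|\mu\|_{\TV}$ for the total mass of $|\mu|$. We put $P_t(v)=\PP_v(u(t)\in\cdot)$ and $T_r=T_{B_r}$. Finite differences are denoted by
\[
\Delta_z^kF(y)=\sum_{i=0}^k(-1)^i\binom kiF(y+iz).
\]

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:aux} contains a criterion for smooth densities, with three conditions, and the coupling lemma. The conditions are verified for the heat equation in Section~\ref{sec:heat} and for the Navier--Stokes equations in Section~\ref{sec:ns}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Change of measure and chaining}

Let $W$ be a cylindrical Wiener process on a Hilbert space $K$, under a probability measure $\mathbf P$. Let $g$ be a progressively measurable $K$-valued process such that $\int_0^s\|g_t\|^2dt$ is bounded. By Girsanov's theorem, $W+\int_0^\cdot g_t\,dt$ is a cylindrical Wiener process on $[0,s]$ under an equivalent measure $\mathbf Q$. The relative entropy of $\mathbf P$ with respect to $\mathbf Q$ is $\frac12\mathbf E\int_0^s\|g_t\|^2dt$. Pinsker's inequality therefore gives
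\begin{equation}\label{pinsker}
\|\mathbf P-\mathbf Q\|_{\TV}^2\le\mathbf E\int_0^s\|g_t\|^2\,dt.
\end{equation}

We also use Dudley's inequality in the form of \cite[Theorem~8.1.6]{Ver}. Let $Z$ be a continuous real process on a compact metric space $(M,\mathsf d)$ with covering numbers $\mathcal N(\varepsilon)$. Suppose that $\mathbf P(|Z_y-Z_{y'}|>\lambda\,\mathsf d(y,y'))\le2e^{-\lambda^2}$ for all $y,y'$ and $\lambda\ge0$. Then, for every $\lambda\ge0$, with probability at least $1-2e^{-\lambda^2}$,
\begin{equation}\label{dudley}
\sup_{y,y'}|Z_y-Z_{y'}|\le C\Big(\int_0^\infty\sqrt{\log\mathcal N(\varepsilon)}\,d\varepsilon+\lambda\operatorname{diam}M\Big),
\end{equation}
where $C$ is universal.

\subsection{Smoothness from finite differences}

\begin{lemma}\label{lem:diff}
Let $F$ be a bounded continuous map from an open set $D\subset\RR^2$ to a Banach space. Suppose that for every $N$ and every compact $D'\subset D$ there are $k$ and $C$ such that $\|\Delta_z^kF(y)\|\le C|z|^N$ for all $y\in D'$ and all sufficiently small $z$. Then $F$ is of class $C^\infty$.
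\end{lemma}

\begin{proof}
Fix a closed square $D'\subset D$ and an integer $j$. Take $N=2j+2$ and the corresponding $k$. For a smooth, compactly supported probability density $\psi$ on $\RR^2$, put
\[
F_\varepsilon=F-\int\psi(z)\,\Delta^k_{\varepsilon z}F\,dz.
\]
This is a linear combination of mollifications of $F$ at the scales $\varepsilon,\dots,k\varepsilon$. Thus $\|F_\varepsilon\|_{C^{2j}(D')}\le C\varepsilon^{-2j}$, while $\|F_\varepsilon-F\|_{C^0(D')}\le C\varepsilon^N$. The interpolation inequality $\|\cdot\|_{C^j}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^{2j}}$ gives $\|F_\varepsilon-F_{\varepsilon/2}\|_{C^j(D')}\le C\varepsilon$. Hence $F_{2^{-n}}$ converges to $F$ in $C^j(D')$.
\end{proof}

\subsection{Green's function estimates}

We set $G_t=0$ for $t\le0$. On the circle, $|x-x'|$ denotes the distance in $\TT$.

\begin{lemma}\label{lem:green}
For $t,t'\in[0,1]$ and all $x,x'$,
\begin{gather}
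\int_0^1G_t(x,y)^2\,dy\le Ct^{-1/2},\label{green1}\\
\int_0^1\!\!\int_0^1|G_{t-s}(x,y)-G_{t'-s}(x',y)|^2\,dy\,ds\le C\big(|t-t'|^{1/2}+|x-x'|\big).\label{green2}
\end{gather}
\end{lemma}

\begin{proof}
The $j$-th positive eigenvalue of $-\partial_x^2$ is comparable to $j^2$. The corresponding normalized eigenfunction is bounded by $\sqrt2$ and has Lipschitz constant at most $Cj$. By Parseval's identity, the left side of \eqref{green1} is at most $1+2\sum_{j\ge1}e^{-cj^2t}$. The left side of \eqref{green2} is at most
\[
C|t-t'|+C\sum_{j\ge1}j^{-2}\big(\min\{1,j^2|t-t'|\}+\min\{1,j^2|x-x'|^2\}\big).
\]
Summing the series gives both bounds.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{A criterion for smooth densities}

In this subsection $E$ is any separable Banach space, $u_0\in E$, and $|\cdot|$ is a second, continuous norm on $E$. We let $(\theta_\ell)_{\ell\in\TT}$ be a strongly continuous action on $E$ by linear isometries, and $(\PP_v)$ a covariant Markov family. The definitions of Section~\ref{sec:main} apply without change.

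The trivial action is allowed. For it, every Markov family is covariant and every set is invariant. Moreover, every admissible time forms an admissible pair with the uniform measure $\Xi$.

\begin{theorem}\label{thm:criterion}
Let $\rho\ge0$ and $\kappa=6+12\rho$. Suppose that for every sufficiently small $r>0$ there are $C,c>0$ such that the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For $v\in B_{4r}$ and $0<t\le1$,
\[
\PP_v\big(T_{\|v-u_0\|+r}\le t\big)\le\eta(t):=Ce^{-c/\sqrt t}.
\]
\item\label{C2} For $w,w'\in B_{4r}$ and $0<s\le1$,
\[
\|P_s(w)-P_s(w')\|_{\TV}\le C\big(s^{-1/2-\rho}|w-w'|+\sqrt s\big).
\]
\item\label{C3} For $v\in B_{2r}$, $h\ge0$ and $0<\delta:=\sqrt h+|\ell|\le s\le1/2$,
\[
\E_v\big[|\theta_\ell u(s+h)-u(s)|;\ T_{3r}>s+h\big]\le C\sqrt\delta.
\]
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[label=(\alph*)]
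\item For every admissible pair $(\tau,\Xi)$ and all $(\omega,n)\in\RR\times\ZZ$,
\begin{equation}\label{fourier}
\Big|\E\Big[e^{\ii\omega\tau}\int_\TT e^{2\pi\ii nx}\,\Xi(dx);\ \tau<\infty\Big]\Big|\le C\exp\big(-c(|\omega|+n^2)^{1/\kappa}\big).
\end{equation}
The measure $\E[\delta_\tau\otimes\Xi;\tau<\infty]$ has a smooth density $p$, which satisfies $|\partial_t^i\partial_x^jp|\le C^{i+j+1}(i!)^\kappa(j!)^{\kappa/2}$.
\item For every $\theta$-invariant open set $O\ni u_0$, the image $F(t,x)$ of $\mu_t^O$ under $\theta_x$ is of class $C^\infty$ on $(0,\infty)\times\TT$ in total variation.
\end{enumerate}
\end{theorem}

We fix $r$ so small that the conditions hold and $B_r\subset O$, where $O$ is the set in \eqref{adm} or in part (b). We choose $\varepsilon_0\in(0,1]$ such that $\|\theta_\ell u_0-u_0\|<r$ whenever $|\ell|\le\varepsilon_0$. Both parts of the theorem rest on the next lemma.

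\begin{lemma}\label{lem:iteration}
Assume \ref{C1}--\ref{C3}. There is $C_1\ge1$ with the following property. Let $k\ge1$, $h\ge0$ and $0<\delta=\sqrt h+|\ell|\le s$, and suppose that
\begin{equation}\label{gamma}
3ks\le\varepsilon_0,\qquad\gamma:=C_1\big(\sqrt\delta\,s^{-1/2-\rho}+\sqrt s\big)\le\tfrac12.
\end{equation}
For $0\le j\le k$ define, under $\PP$,
\begin{equation}\label{nuj}
\nu_j=2^{-j}\sum_{i=0}^j(-1)^i\binom ji\Law\big(\theta_{i\ell}u(2js+ih)\big).
\end{equation}
Then $\|\nu_k\|_{\TV}\le\gamma^k+2\eta(3ks)$.
\end{lemma}

\begin{proof}
Note that $h\le s$ and $k|\ell|\le\varepsilon_0$. Let $K^+(v)$ and $K^-(v)$ be the laws of $u(2s)$ and of $\theta_\ell u(2s+h)$ under $\PP_v$, and set $K=\frac12(K^+-K^-)$. The Markov property and covariance give
\[
K^+(v)=\E_v\big[P_s(u(s))\big],\qquad K^-(v)=\E_v\big[P_s(\theta_\ell u(s+h))\big].
\]
Let $v\in B_{2r}$. By \ref{C1}, the event $\{T_{3r}>s+h\}$ fails with $\PP_v$-probability at most $\eta(2s)\le C\sqrt s$. On that event both $u(s)$ and $\theta_\ell u(s+h)$ lie in $B_{4r}$. Hence \ref{C2} and \ref{C3} give, for a suitable $C_1$,
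\begin{equation}\label{overlap}
\|K(v)\|_{\TV}\le\gamma\qquad\text{for }v\in B_{2r}.
\end{equation}
For every other $v$, including $\dagger$, we have $\|K(v)\|_{\TV}\le1$.

Again by the Markov property and covariance, $K^+$ and $K^-$ commute, and $(K^+)^{j-i}(K^-)^i(u_0)$ is the law of $\theta_{i\ell}u(2js+ih)$. Thus $\nu_j=\delta_{u_0}K^j$.

On $\{T_r>3ks\}$, all the random points appearing in \eqref{nuj} lie in $B_{2r}$. By \ref{C1} with $v=u_0$, it follows that $|\nu_j|(B_{2r}^c)\le\eta(3ks)$ for $j\le k$. Together with \eqref{overlap}, this yields
\[
\|\nu_{j+1}\|_{\TV}\le\int\|K(v)\|_{\TV}\,|\nu_j|(dv)\le\gamma\|\nu_j\|_{\TV}+\eta(3ks),\qquad j<k.
\]
Since $\|\nu_0\|_{\TV}=1$ and $\gamma\le1/2$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\textit{Proof of item \emph{(a)}.} Let $\Lambda=|\omega|+n^2$, which we may assume to be large. Put
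\[
\Psi=\mathbf 1_{\{\tau<\infty\}}\,e^{\ii\omega\tau}\int_\TT e^{2\pi\ii nx}\,\Xi(dx),\qquad\varphi(v)=\E_v[\Psi].
\]
Then $|\varphi|\le1$, and covariance gives $\varphi(\theta_\ell v)=e^{2\pi\ii n\ell}\varphi(v)$. On $\{T_r>t\}$ we have $\Psi=e^{\ii\omega t}\,\Psi\circ\vartheta_t$. By the Markov property and \ref{C1}, for all $0<t\le1$ and $y\in\TT$,
\begin{equation}\label{phase}
\big|\E[\varphi(\theta_yu(t))]-e^{2\pi\ii ny-\ii\omega t}\varphi(u_0)\big|\le2\eta(t).
\end{equation}

Choose
\[
(h,\ell)=\begin{cases}(\pi/|\omega|,\,0)&\text{if }|\omega|\ge n^2,\\ (0,\,1/(2|n|))&\text{otherwise.}\end{cases}
\]
In both cases $e^{2\pi\ii n\ell-\ii\omega h}=-1$ and $\delta=\sqrt h+|\ell|\le C\Lambda^{-1/2}$. Next set
\[
s=(16C_1^2\delta)^{1/(1+2\rho)},\qquad k=\lceil s^{-1/3}\rceil.
\]
For large $\Lambda$ we have $\delta\le s$, $3ks\le6s^{2/3}\le\varepsilon_0$, and $\gamma=\frac14+C_1\sqrt s\le\frac12$. So \eqref{gamma} holds.

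Apply \eqref{phase} with $(t,y)=(2ks+ih,i\ell)$ for $0\le i\le k$. The phase equals $(-1)^ie^{-2\ii\omega ks}$, which cancels the sign in \eqref{nuj}. Therefore
\[
\Big|\int\varphi\,d\nu_k-e^{-2\ii\omega ks}\varphi(u_0)\Big|\le2\eta(3ks).
\]
Lemma~\ref{lem:iteration} now gives
\[
|\varphi(u_0)|\le2^{-k}+4\eta(6s^{2/3})\le C\exp(-cs^{-1/3}).
\]
As $s^{-1/3}\ge c\Lambda^{1/\kappa}$, this is \eqref{fourier}.

By Fourier inversion on $\RR\times\TT$, the measure has a smooth density $p$, and
\[
|\partial_t^i\partial_x^jp|\le C(2\pi)^j\sum_{n\in\ZZ}\int_\RR\Lambda^{i+j/2}e^{-c\Lambda^{1/\kappa}}\,d\omega.
\]
Split the exponential into three equal factors. The first absorbs $\Lambda^i$ at the cost $C^i(i!)^\kappa$, the second absorbs $\Lambda^{j/2}$ at the cost $C^j(j!)^{\kappa/2}$, and the third is integrable. This proves (a).

\medskip
\textit{Proof of item \emph{(b)}.} Fix $k\ge1$ and $t_0>0$. Let $z=(h,\ell)\ne0$ be small, with $h\ge0$, and take $s=\delta^{1/(2+4\rho)}$. Then $\delta\le s$, $2ks\le t_0$, and \eqref{gamma} holds with $\gamma\le2C_1\delta^{1/(4+8\rho)}$. For $t\ge t_0$ and $x\in\TT$, define the sub-Markov kernel
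\[
Q(v)=\PP_v\big(\theta_xu(t-2ks)\in\cdot\,,\ T_O>t-2ks\big).
\]
By the Markov property, covariance and the invariance of $O$, the measures
\[
F(t+ih,x+i\ell)\qquad\text{and}\qquad\Law\big(\theta_{i\ell}u(2ks+ih)\big)\,Q
\]
differ only by the contribution of paths that leave $O$ by time $2ks+ih$. For $0\le i\le k$, their distance is thus at most $\eta(3ks)$. Since $Q$ does not increase total variation, Lemma~\ref{lem:iteration} gives
\[
\|\Delta_z^kF(t,x)\|_{\TV}\le2^k\big(\gamma^k+3\eta(3ks)\big)\le C_k|z|^{k/(8+16\rho)}.
\]
Increments with $h<0$ are covered by the identity $\Delta_z^kF(y)=(-1)^k\Delta^k_{-z}F(y+kz)$. The case $k=1$ shows that $F$ is continuous. As $k$ is arbitrary, Lemma~\ref{lem:diff} applies.
\end{proof}

\subsection{A coupling estimate}

Let $H$ and $K$ be separable Hilbert spaces, and denote the norm of $H$ by $|\cdot|$. Let $A\ge0$ be a self-adjoint operator on $H$ with compact resolvent, and $\Pi_\lambda$ its spectral projection for $[0,\lambda]$. Let $H_{-1}$ be the completion of $H$ under $|(1+A)^{-1/2}\cdot|$. Given a cylindrical Wiener process $W$ on $K$, consider
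\begin{equation}\label{abstract}
dX=(-AX+N(X))\,dt+\Sigma(X)\,dW.
\end{equation}
We assume that $N:H\to H_{-1}$ is bounded and Lipschitz. The operators $\Sigma(v):K\to H$ are bounded, strongly measurable in $v$, and satisfy, for $0<t\le1$,
\begin{equation}\label{HS}
\begin{gathered}
\|e^{-tA}\Sigma(v)\|_{\HS}\le Ct^{-1/4},\\
\|e^{-tA}(\Sigma(v)-\Sigma(v'))\|_{\HS}\le Ct^{-1/4}|v-v'|.
\end{gathered}
\end{equation}
For $t\le1$, the norm of $e^{-tA}:H_{-1}\to H$ is at most $Ct^{-1/2}$. The usual Picard iteration \cite[Chapter~7]{DZ} therefore gives a mild solution, unique both pathwise and in law. It is Lipschitz in mean square with respect to the initial value. We write $R_s(v)$ for the law of $X_s$ when $X_0=v$.

\begin{lemma}\label{lem:coupling}
Suppose that for every $\lambda\ge1$ there are operators $J_\lambda(v):H\to K$, strongly measurable in $v$, such that
\[
\Sigma(v)J_\lambda(v)=\Pi_\lambda,\qquad\|J_\lambda(v)\|\le C\lambda^\rho.
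\]
Then $\|R_s(v)-R_s(v')\|_{\TV}\le Cs^{-1/2-\rho}|v-v'|$ for all $v,v'\in H$ and $0<s\le1$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be a large constant, independent of $s$. For $j\ge0$ set
\[
t_j=s(1-2^{-j}),\qquad\lambda_j=M2^{j+1}/s,
\]
so that $\lambda_j\ge M$ and $\lambda_j(t_{j+1}-t_j)=M$. Let $X$ solve \eqref{abstract} with $X_0=v$. Let $Y_0=v'$, and on $[t_j,t_{j+1}]$ let $Y$ solve \eqref{abstract} with the same noise and the additional drift $-\lambda_j\Pi_{\lambda_j}(Y-X)$. This drift equals $\Sigma(Y_t)g_t$, where
\[
g_t=-\lambda_jJ_{\lambda_j}(Y_t)(Y_t-X_t),\qquad t_j\le t<t_{j+1}.
\]

We first estimate $Y-X$ on one interval. Write $\lambda=\lambda_j$ and
\[
D(t)=\big(\mathbf E|Y_{t_j+t}-X_{t_j+t}|^2\big)^{1/2},\qquad0\le t\le t_{j+1}-t_j.
\]
The difference $Y-X$ solves a mild equation with the semigroup $e^{-t(A+\lambda\Pi_\lambda)}$. Since $A+\lambda\Pi_\lambda\ge\frac12(A+\lambda)$, this semigroup is $e^{-\lambda t/2}e^{-tA/2}$ followed by a contraction. Minkowski's inequality, the It\^o isometry and \eqref{HS} give
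\[
\begin{split}
D(t)\le e^{-\lambda t/2}D(0)&+C\int_0^te^{-\lambda y/2}y^{-1/2}D(t-y)\,dy\\
&+C\Big(\int_0^te^{-\lambda y}y^{-1/2}D(t-y)^2\,dy\Big)^{1/2}.
\end{split}
\]
Hence the finite number $D^*=\sup_te^{\lambda t/4}D(t)$ satisfies
\[
D^*\le D(0)+C(\lambda^{-1/2}+\lambda^{-1/4})D^*.
\]
For large $M$ we conclude that $D(t)\le2e^{-\lambda t/4}D(0)$. Iterating over the intervals,
\[
d_j:=\big(\mathbf E|Y_{t_j}-X_{t_j}|^2\big)^{1/2}\le(2e^{-M/4})^j|v-v'|.
\]
Increase $M$ so that $2^{3+2\rho}e^{-M/2}\le\frac12$. Then $d_j\to0$, and
\begin{equation}\label{cost}
\mathbf E\int_0^s\|g_t\|^2\,dt\le C\sum_{j\ge0}\lambda_j^{1+2\rho}d_j^2\le Cs^{-1-2\rho}|v-v'|^2.
\end{equation}

To apply \eqref{pinsker}, we stop the control. Let
\[
\sigma_n=\min\Big\{t_n,\ \inf\Big\{t:\int_0^t\|g_y\|^2dy\ge n\Big\}\Big\}.
\]
Let $Y^n$ equal $Y$ up to time $\sigma_n$ and solve \eqref{abstract} afterwards. Then $Y^n$ solves \eqref{abstract} from $v'$, with $W$ replaced by $W+\int_0^{\cdot\wedge\sigma_n}g_t\,dt$. Uniqueness in law, \eqref{pinsker} and \eqref{cost} yield
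\[
\|\Law(Y^n_s)-R_s(v')\|_{\TV}\le Cs^{-1/2-\rho}|v-v'|.
\]
By \eqref{cost} we have $\mathbf P(\sigma_n<t_n)\to0$. On $\{\sigma_n=t_n\}$, the processes $Y^n$ and $X$ solve the same equation on $[t_n,s]$, so
\[
\mathbf E\big[|Y_s^n-X_s|^2;\ \sigma_n=t_n\big]\le Cd_n^2.
\]
Thus $Y_s^n\to X_s$ in probability. The total variation distance is lower semicontinuous under weak convergence, which proves the lemma.
\end{proof}

\section{Proof of the theorems for the heat equation}\label{sec:heat}

We verify the conditions of Theorem~\ref{thm:criterion} with $\rho=0$, for any $r\le r_0/5$. The second norm $|\cdot|$ is that of $H=L^2([0,1];\RR^d)$. The action $\theta$ is trivial for Theorem~\ref{thm:time} and is the rotation for Theorem~\ref{thm:place}. We write the solution of \eqref{trunc} as
\[
X_t=S_tv+I_t+Z_t,
\]
where $I$ is the drift integral and $Z$ the stochastic integral.

\subsection{Proof of the first condition}

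The semigroup $S_t$ is a strongly continuous contraction semigroup on $E$, and $\|I_t\|\le Ct$. Hence
\[
\|X_t-u_0\|\le\|v-u_0\|+\|S_tu_0-u_0\|+Ct+\|Z_t\|.
\]
There is $t_*\in(0,1]$, independent of $v$, such that the two middle terms add up to at most $r/2$ for $t\le t_*$. For such $t$, the process $X$ can leave $B_{\|v-u_0\|+r}$ by time $t$ only if $\sup_{s\le t}\|Z_s\|\ge r/2$.

Each component of $Z_s(x)-Z_{s'}(x')$ is the terminal value of a continuous martingale. By \eqref{green2} and the boundedness of $\bar\sigma$, its quadratic variation is at most $C(|s-s'|^{1/2}+|x-x'|)$. The exponential martingale inequality shows that \eqref{dudley} applies with
\[
\mathsf d\big((s,x),(s',x')\big)=C\big(|s-s'|^{1/2}+|x-x'|\big)^{1/2}.
\]
Cover $[0,t]\times[0,1]$ by at most $2t^{-1/2}$ rectangles $[0,t]\times J$, where $J$ has length at most $\sqrt t$. On each rectangle, the diameter and the entropy integral are at most $Ct^{1/4}$ by scaling. Since $Z_0=0$, taking $\lambda=ct^{-1/4}$ in \eqref{dudley} gives, for small $t$,
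\[
\mathbf P\Big(\sup_{s\le t}\|Z_s\|\ge r/2\Big)\le Ct^{-1/2}e^{-c/\sqrt t}.
\]
After adjusting the constants, we obtain the bound of \ref{C1} for $X$ and all $t\le1$. For $v\in B_{4r}$ the ball in question is contained in $B_{r_0}$, so Assumption~\ref{ass:markov} transfers the bound to $\PP_v$.

\subsection{Proof of the second condition}

Equation \eqref{trunc} without drift has the form \eqref{abstract}, with $K=H$, $A=-\partial_x^2$ and $N=0$. Here $\Sigma(v)$ is multiplication by $\bar\sigma(\cdot,v(\cdot))$. By \eqref{green1} and the symmetry of $G$,
\[
\begin{split}
\|S_t(\Sigma(v)-\Sigma(v'))\|_{\HS}^2&\le C\int_0^1\!\!\int_0^1G_t(x,y)^2|v(y)-v'(y)|^2\,dx\,dy\\
&\le Ct^{-1/2}|v-v'|^2.
\end{split}
\]
The other bound in \eqref{HS} follows in the same way. Since $\bar\sigma^{-1}$ is bounded, Lemma~\ref{lem:coupling} applies with $J_\lambda(v)=\Sigma(v)^{-1}\Pi_\lambda$ and $\rho=0$:
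\begin{equation}\label{driftless}
\|R_s(w)-R_s(w')\|_{\TV}\le Cs^{-1/2}|w-w'|.
\end{equation}
For $w,w'\in E$ these laws are carried by $E$. The Borel sets of $E$ are the traces of those of $H$, so the total variation norm may be computed in either space.

Now let $w\in B_{4r}$, and let $X$ solve \eqref{trunc} with $X_0=w$. Applying \eqref{pinsker} with the bounded process $g_t=(\bar\sigma^{-1}\bar b)(\cdot,X_t(\cdot))$ gives
\[
\|\Law(X_s)-R_s(w)\|_{\TV}\le C\sqrt s.
\]
By Assumption~\ref{ass:markov} and the first condition,
\[
\|P_s(w)-\Law(X_s)\|_{\TV}\le2\eta(s)\le C\sqrt s.
\]
These two bounds, used for $w$ and for $w'$, combine with \eqref{driftless} to give \ref{C2}.

\subsection{Proof of the third condition}

By Assumption~\ref{ass:markov}, it suffices to bound $\mathbf E|\theta_\ell X_{s+h}-X_s|$. When the action is trivial, take $\ell=0$ in the computation that follows.

The eigenfunction expansion gives
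\[
|\theta_\ell S_{s+h}v-S_sv|\le\big(|\ell|s^{-1/2}+hs^{-1}\big)|v|\le C\sqrt\delta,
\]
because $|\ell|\le\delta$, $h\le\delta^2$, $\delta\le s\le1$ and $v\in B_{2r}$. We estimate $I$ by the Cauchy--Schwarz inequality and $Z$ by the It\^o isometry. With \eqref{green2}, this gives
\[
\sup_x\mathbf E\big|(I+Z)_{s+h}(x-\ell)-(I+Z)_s(x)\big|^2\le C\delta.
\]
Integrating in $x$ proves \ref{C3}.

\subsection{Conclusion of the proofs}

Theorem~\ref{thm:criterion} now applies with $\kappa=6$. With the rotation action it gives Theorem~\ref{thm:place}. The last assertion of that theorem follows by taking $O=E$ and evaluating profiles at $0$.

With the trivial action and uniform $\Xi$, it gives all of Theorem~\ref{thm:time} except the pointwise bound on $p(t)$. For that bound, note that $p$ is nonnegative and Lipschitz on $\RR$, with some constant $L>0$. By \eqref{adm}, we have $\tau\ge t$ on $\{T_r>t\}$. Hence, for $0<t\le1$,
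\[
\frac{p(t)^2}{2L}\le\int_{-\infty}^tp(y)\,dy=\PP(\tau<t)\le\eta(t).
\]
For $t\ge1$ the bound holds because $p$ is bounded. \qed

\section{Proof of the theorem for the Navier--Stokes equations}\label{sec:ns}

We apply Theorem~\ref{thm:criterion} with the trivial action. Let $A=-\nu\Delta$ and $E=H=H^m$, with both norms equal to $\|v\|=\|A^{m/2}v\|_{L^2}$. Then $H_{-1}=H^{m-1}$, with an equivalent norm. Let $\pi$ be the nearest point projection of $H$ onto the closure of $B_1$, and set
\[
N(v)=-\mathrm P\operatorname{div}(\pi v\otimes\pi v)+f.
\]
The Sobolev space of order $m\ge2$ on $\TT^3$ is an algebra, so $N:H^m\to H^{m-1}$ is bounded and Lipschitz. Let $K=H^0$ and $\Sigma e_j=q_je_j$. This operator is Hilbert--Schmidt from $K$ to $H$, with squared norm $\bar q=\sum_ja_j^mq_j^2$. Thus \eqref{HS} holds.

The solution $X$ of \eqref{abstract} coincides with that of \eqref{ns} until it leaves $B_1$. We fix $r\le1/5$ and again write $X_t=e^{-tA}v+I_t+Z_t$.

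\subsection{Proof of the first condition}

Here $\|I_t\|\le C\sqrt t$, so as in Section~\ref{sec:heat} it suffices to estimate $\sup_{s\le t}\|Z_s\|$. Integrating by parts, the $j$-th coordinate of $Z_s$ equals
\[
q_j\Big(\beta_j(s)-a_j\int_0^se^{-a_j(s-y)}\beta_j(y)\,dy\Big).
\]
With $\beta_j^*(t)=\sup_{s\le t}|\beta_j(s)|$, it follows that
\[
\sup_{s\le t}\|Z_s\|^2\le4\sum_ja_j^mq_j^2\,\beta_j^*(t)^2.
\]
Jensen's inequality and Brownian scaling give
\[
\mathbf E\exp\Big(\frac{\sup_{s\le t}\|Z_s\|^2}{16\bar qt}\Big)\le\mathbf E\exp\big(\beta_1^*(1)^2/4\big)<\infty.
\]
Hence $\mathbf P(\sup_{s\le t}\|Z_s\|\ge r/2)\le Ce^{-c/t}$, which implies \ref{C1}.

\subsection{Proof of the second condition}

By Assumption~\ref{ass:ns}, the operator $J_\lambda=\Sigma^{-1}\Pi_\lambda:H^m\to H^0$ has norm at most $C\lambda^\rho$. For $w\in B_{4r}$, the first condition gives
\[
\|P_s(w)-R_s(w)\|_{\TV}\le2\eta(s)\le C\sqrt s.
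\]
Together with Lemma~\ref{lem:coupling}, this proves \ref{C2}.

\subsection{Proof of the third condition}

Since $\sqrt h\le s$, we have
\[
\|e^{-(s+h)A}v-e^{-sA}v\|\le hs^{-1}\|v\|\le C\sqrt h.
\]
The operator $(e^{-hA}-1)e^{-yA}:H^{m-1}\to H^m$ has norm at most $C\min\{y^{-1/2},hy^{-3/2}\}$. Therefore
\[
\|I_{s+h}-I_s\|\le C\int_0^hy^{-1/2}\,dy+C\int_0^s\min\{y^{-1/2},hy^{-3/2}\}\,dy\le C\sqrt h.
\]
Finally,
\[
\mathbf E\|Z_{s+h}-Z_s\|^2\le\sum_ja_j^mq_j^2\Big(h+\frac{(1-e^{-a_jh})^2}{2a_j}\Big)\le2\bar qh.
\]
Thus $\mathbf E\|X_{s+h}-X_s\|\le C\sqrt h\le C\sqrt\delta$, which implies \ref{C3}. Theorem~\ref{thm:ns} follows from Theorem~\ref{thm:criterion}(a) with uniform $\Xi$. \qed

\begin{thebibliography}{99}

\bibitem{BKS} G. Ben Arous, S. Kusuoka and D. W. Stroock, The Poisson kernel for certain degenerate elliptic operators, \emph{J. Funct. Anal.} 56 (1984).

\bibitem{BeG} N. Berglund and B. Gentz, Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond, \emph{Electron. J. Probab.} 18 (2013).

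\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, American Mathematical Society, 1995.

\bibitem{DKN} R. C. Dalang, D. Khoshnevisan and E. Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise, \emph{Probab. Theory Related Fields} 144 (2009).

\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan and T. Zhang, Global solutions to stochastic reaction--diffusion equations with super-linear drift and multiplicative noise, \emph{Ann. Probab.} 47 (2019).

\bibitem{DP} R. C. Dalang and F. Pu, On the density of the supremum of the solution to the linear stochastic heat equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).

\bibitem{DGZ} G. Da Prato, B. Goldys and J. Zabczyk, Ornstein--Uhlenbeck semigroups in open sets of Hilbert spaces, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997).

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

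\bibitem{FJ} W. G. Faris and G. Jona-Lasinio, Large fluctuations for a nonlinear heat equation with noise, \emph{J. Phys. A} 15 (1982).

\bibitem{BG} J. Fern\'andez Bonder and P. Groisman, Time--space white noise eliminates global solutions in reaction--diffusion equations, \emph{Phys. D} 238 (2009).

\bibitem{FR} F. Flandoli and M. Romito, Markov selections for the 3D stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{Hairer} M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, \emph{Probab. Theory Related Fields} 124 (2002).

\bibitem{KR} I. Karatzas and J. Ruf, Distribution of the time to explosion for one-dimensional diffusions, \emph{Probab. Theory Related Fields} 164 (2016).

\bibitem{Kato} T. Kato, A characterization of holomorphic semigroups, \emph{Proc. Amer. Math. Soc.} 25 (1970).

\bibitem{Mattingly} J. C. Mattingly, Exponential convergence for the stochastically forced Navier--Stokes equations and other partially dissipative dynamics, \emph{Comm. Math. Phys.} 230 (2002).

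\bibitem{Morien} P.-L. Morien, The H\"older and the Besov regularity of the density for the solution of a parabolic stochastic partial differential equation, \emph{Bernoulli} 5 (1999).

\bibitem{Mueller} C. Mueller, The critical parameter for the heat equation with a noise term to blow up in finite time, \emph{Ann. Probab.} 28 (2000).

\bibitem{MT} C. Mueller and R. Tribe, Hitting properties of a random string, \emph{Electron. J. Probab.} 7 (2002).

\bibitem{OS} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \emph{Ann. Math. Statist.} 41 (1970).

\bibitem{Pauwels} E. J. Pauwels, Smooth first-passage densities for one-dimensional diffusions, \emph{J. Appl. Probab.} 24 (1987).

\bibitem{Pazy} A. Pazy, On the differentiability and compactness of semigroups of linear operators, \emph{J. Math. Mech.} 17 (1968).

\bibitem{PZ} S. Peszat and J. Zabczyk, Strong Feller property and irreducibility for diffusions on Hilbert spaces, \emph{Ann. Probab.} 23 (1995).

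\bibitem{Romito} M. Romito, Time regularity of the densities for the Navier--Stokes equations with noise, \emph{J. Evol. Equ.} 16 (2016).

\bibitem{Tal} A. Talarczyk, Dirichlet problem for parabolic equations on Hilbert spaces, \emph{Studia Math.} 141 (2000).

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential equations, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986.

\bibitem{Wang} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} 39 (2011).

\end{thebibliography}

\end{document}
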